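\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Anticanonical volumes in log Calabi--Yau families]{On Bigness and Volumes of Anticanonical Classes in Log Calabi--Yau Families}
\author{Claude}
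\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective family of rational sixfolds over an open subset of an elliptic curve, with a relative simple normal crossing anticanonical divisor, such that the anticanonical class of a fiber is big exactly over the torsion points. In particular, bigness and volume of a line bundle are not constructible in complex projective families. In a variant of the construction, the fibers over torsion points have log canonical Fano anticanonical models, while all anti-plurigenera of the very general fiber equal one. This gives a negative answer to the log canonical analogue of the question whether a family with a dense set of Fano type fibers is generically of Fano type. The original klt question is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The volume of an adjoint class is remarkably stable under deformation. For smooth projective families this goes back to Siu's invariance of plurigenera \cite{Siu98,Siu02}, and Hacon--McKernan--Xu \cite[Theorem 1.8]{HMX13} showed that $\vol(K_{X_t}+B_t)$ is constant in a log smooth projective family whenever $B$ has coefficients in $[0,1]$. Hacon--Li--Rao \cite{HLR26} treated transcendental adjoint classes in K\"ahler families with a projective central fiber. Siu's conjecture for K\"ahler families and its logarithmic versions have since been addressed in all dimensions by Li--P\u{a}un--Wang--Zhou \cite{LPWZ26}, Liu--Wan \cite{LW26} and Hu--Liu \cite{HL26}.

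Much less is known on the anticanonical side. Recall that a normal projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. The extension of Mori fiber spaces in \cite[\S 4.1]{HLR26} needs a boundary on the total space, and it is pointed out there that the problem is open without one. The basic question, studied by Choi--Li--Zhou, is the following.

\begin{question}[{cf.\ \cite[Question 1.1]{CLZ25}}]\label{FanoQuestion}
Let $X\to T$ be a projective family whose fibers over a Zariski dense subset of $T$ are of Fano type. Is the geometric generic fiber of Fano type?
\end{question}

By a theorem of Cascini--Gongyo \cite{CG13}, a projective manifold $X$ is of Fano type if and only if $-K_X$ is big, the ring
\[
R(X,-K_X)=\bigoplus_{m\ge 0}H^0(X,-mK_X)
\]
is finitely generated, and the \emph{anticanonical model} $\Proj R(X,-K_X)$ is klt. So the first issue in Question \ref{FanoQuestion} is whether bigness passes from a dense set of fibers to the generic one. Jiao \cite[Theorem 1.1]{Ji26} proved that the generic volume is the infimum of the volumes over any Zariski dense set. This settles the issue if those volumes have a positive lower bound. Our first result shows that such a bound need not exist, even for log Calabi--Yau pairs.

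\begin{theorem}[Theorem \ref{Jump}]\label{MainJump}
There are an elliptic curve $E$, a dense Zariski open subset $T\subset E$, a smooth projective family $f:X\to T$ of rational sixfolds, and a reduced divisor $B$ on $X$, log smooth over $T$ with $K_{X/T}+B\sim 0$, such that:
\begin{enumerate}
\item if $t\in T$ is a torsion point, then $-K_{X_t}$ is big;
\item if $t\in T$ is not a torsion point, then $h^0(X_t,-mK_{X_t})=1$ for all $m\ge 0$;
\item for each $\varepsilon>0$, only finitely many fibers satisfy $\vol(-K_{X_t})>\varepsilon$.
\end{enumerate}
\end{theorem}

Taking products with projective spaces gives such families in every dimension $n\ge 6$. One might hope to exclude this behavior by requiring that the special fibers have finitely generated anticanonical rings and mildly singular models. Our second result shows that log canonical singularities are not enough.

\begin{theorem}[Theorem \ref{Models}]\label{MainModels}
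There is a log smooth projective family $(X,B)\to T\subset E$ of rational sixfolds with $B$ reduced and $K_{X/T}+B\sim 0$, such that:
\begin{enumerate}
\item for every torsion point $t\in T$, the class $-K_{X_t}$ is big, the ring $R(X_t,-K_{X_t})$ is finitely generated, and its $\Proj$ is a log canonical Fano variety;
\item for all $t\in T$ outside a countable set, $h^0(X_t,-mK_{X_t})=1$ for all $m\ge0$.
\end{enumerate}
\end{theorem}

Thus Question \ref{FanoQuestion} has a negative answer if ``klt'' is replaced by ``log canonical'' in the Cascini--Gongyo characterization. Our fibers are not of Fano type (Remark \ref{NotKlt}), so we do not answer Question \ref{FanoQuestion} itself.

Since $K_{X_t}+cB_t\equiv(c-1)(-K_{X_t})$ and torsion points are dense in the Euclidean topology, Theorem \ref{MainJump} also shows how badly the volume theorems \cite[Theorem 1.8]{HMX13} and \cite[Theorem 1.7]{HLR26} fail once the boundary coefficients exceed one.

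\begin{corollary}
For the family in Theorem \ref{MainJump} and every $c>1$, the function
\[
t\longmapsto \vol(K_{X_t}+cB_t)
\]
takes infinitely many values on every non-empty Euclidean open subset of $T$.
\end{corollary}

The same construction has an arithmetic form.

\begin{corollary}[Corollary \ref{ModP}]
There is a smooth projective rational sixfold over $\Q$ with a simple normal crossing anticanonical divisor, all of whose anti-plurigenera equal one, and whose reduction modulo every sufficiently large prime has big anticanonical class.
\end{corollary}

By contrast, on a log smooth family of \emph{klt} Calabi--Yau pairs, the volume of every line bundle is constant on a Zariski open set. This follows quickly from theorems of Birkar and Hacon--McKernan--Xu, and we record it as Proposition \ref{KltCase}.

The closest earlier work is Lesieutre's example \cite[Theorem 1.2]{Les14} of an $\R$-divisor on the blow-up of $\PP^2$ at ten points which is nef for very general configurations but not on any Zariski open set. The surfaces $Y_t$ in Section \ref{Surfaces} are a one-parameter version of his idea, controlled by the classical period map of an anticanonical surface \cite{Lo81,Ha85}. They carry an irrational class $\rho$ with $\rho^2=0$ which is nef for very general $t$, and is negative on a $(-2)$-curve for torsion $t$. Irrationality is essential to this phenomenon, and the problem is to detect it with a Cartier divisor.

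Here is the key point of our proof. We choose a rank two lattice $\Lambda$ with $\rho\in\Lambda_\R$ and an integral endomorphism $\sigma$ of $\Lambda$ such that
\[
\sigma\rho=\sqrt5\,\rho,\qquad (\sigma v)\cdot\rho=-\sqrt5\,(v\cdot\rho)\quad\text{for all }v\in\Lambda_\R .
\]
The graph of $\sigma$ is a \emph{rational} plane in the N\'eron--Severi space of $Y_t\times Y_t$. When $\rho$ is nef, the second identity says that this plane touches the pseudo-effective cone only along an irrational ray. When $\rho$ is not nef, the first identity puts that ray inside the big cone. A split projective bundle, used as in Cutkosky \cite{Cu86}, then converts the whole plane into a single anticanonical class. To obtain finite generation, we confine all $(-2)$-curves of the special fibers to a rank three lattice in which their walls do not cross.

We work over $\C$ unless stated otherwise. We write line bundles additively and use $\PP(\mathcal E)=\Proj\operatorname{Sym}\mathcal E$. A pair is \emph{log smooth over $T$} if its boundary has simple normal crossings and the total space and all strata are smooth over $T$.

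\textbf{Organization of the paper.} Section \ref{Preliminaries} collects facts on graded rings and sets up the lattice data. Section \ref{Surfaces} constructs the family of surfaces. Section \ref{Bigness} constructs the sixfolds and proves Theorem \ref{MainJump}. Section \ref{SectionModels} proves Theorem \ref{MainModels}. Section \ref{SectionKlt} treats klt Calabi--Yau families.

\section{Preliminaries: graded rings and hyperbolic lattices}\label{Preliminaries}

\subsection{Volumes and graded rings}
The volume of a line bundle $L$ on a projective $n$-fold $V$ is $\vol(L)=\limsup_{m} n!\,h^0(V,mL)/m^n$, and $L$ is \emph{big} if $\vol(L)>0$. We use the following standard facts.

\begin{lemma}[{\cite[\S 1.1.2]{ADHL15}, \cite[Lemmas 1.6 and 2.8]{HK00}}]\label{Rings}
Let $R=\bigoplus_{v\in G}R_v$ be an integral $\C$-algebra graded by a finitely generated monoid $G\subset\Z^r$. Let $G'\subset G$ be a finitely generated submonoid, and put $R'=\bigoplus_{v\in G'}R_v$. Let $V$ be a projective manifold.
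\begin{enumerate}
\item If $R$ is finitely generated, so is $R'$. The converse holds if every element of $G$ has a positive multiple in $G'$.
\item If $P_1,P_2$ are semi-ample line bundles on $V$, then $\bigoplus_{i,j\ge0}H^0(V,iP_1+jP_2)$ is finitely generated.
\item If $L$ is big and $R(V,L)$ is finitely generated, then $V\dashrightarrow\Proj R(V,L)$ is a birational contraction onto a normal variety, and the push-forward of $L$ is an ample $\Q$-Cartier divisor.
\end{enumerate}
\end{lemma}

\subsection{The lattice of ten points in the plane}
Let $I=\Z h\oplus\Z e_1\oplus\dots\oplus\Z e_{10}$, with orthogonal basis satisfying $h^2=1$ and $e_i^2=-1$. Put
\[
K=-3h+\sum_i e_i,\qquad N=K^\perp\subset I,\qquad \cP=\{v\in I_\R: v^2\ge0,\ v\cdot h\ge0\}.
\]
Since $K$ is characteristic and $K^2=-1$, the lattice $N$ is even and unimodular of signature $(1,9)$. Hence $N\cong U\oplus E_8(-1)$, where $U$ is the hyperbolic plane.

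Two non-zero vectors of $\cP$ have non-negative product, and the product vanishes only if they are proportional and isotropic. A \emph{root} is a vector $\alpha\in N$ with $\alpha^2=-2$. The hyperplanes $\alpha^\perp$ are locally finite in the interior of $\cP$, because $v^\perp$ is negative definite when $v^2>0$.

Let $M$ be the group of integral binary quadratic forms $q=ax^2+bxy+cy^2$, with the pairing
\begin{equation}\label{pairing}
q\cdot q'=4ac'+4a'c-2bb'.
\end{equation}
Thus $q\cdot q=-2(b^2-4ac)$, and $M$ has signature $(1,2)$.

\begin{lemma}\label{Embedding}
There is a primitive isometric embedding $M\subset N$ under which the positive semi-definite forms lie in $\cP$.
\end{lemma}

\begin{proof}
Let $f,f'$ be isotropic generators of $U$ with $f\cdot f'=1$. Use the standard coordinates on $E_8$, in which the entries of a vector are all integers or all halves of odd integers, and have even sum. Put
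\[
r=(1,-1,0,0,0,0,0,0),\qquad u=(0,0,2,1,1,1,1,0).
\]
In $E_8(-1)$ we have $r^2=-2$, $u^2=-8$ and $r\cdot u=0$. So
\[
x^2\mapsto f,\qquad xy\mapsto r,\qquad y^2\mapsto f+4f'+u
\]
is an isometric embedding. If $br+cu\in E_8$ with $b,c\in\Q$, then its last coordinate is $0$, so all its coordinates are integers and $b,c\in\Z$. It follows that the embedding is primitive. The last condition holds after possibly changing the sign of the embedding.
\end{proof}

We fix such an embedding from now on.

\begin{lemma}\label{RootsM}
Let $\alpha,\alpha'\in M$ be roots. Then $\alpha\cdot\alpha'\equiv2\pmod 4$. Moreover, the cone $\cP\cap M_\R\cap\alpha^\perp$ is generated by two independent isotropic vectors of $M$.
\end{lemma}

\begin{proof}
A root is a form of discriminant $1$. Its middle coefficient is odd, so the congruence follows from \eqref{pairing}. It factors as $l\,l'$ with independent integral linear forms $l,l'$. By \eqref{pairing}, $q\cdot(sx+s'y)^2=4q(s',-s)$. Hence the positive semi-definite forms $l^2$ and $l'^2$ are isotropic and orthogonal to $\alpha$.
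\end{proof}

\subsection{An irrational isotropic vector}
Put $\tau=(1+\sqrt5)/2$ and $\bar\tau=-1/\tau$. Define
\[
v_1=x^2+y^2,\qquad v_2=y^2-2xy,\qquad \Lambda=\Z v_1\oplus\Z v_2\subset M .
\]
The plane $\Lambda_\R$ has the basis
\[
\rho=(x-\tau y)^2=v_1+\tau v_2,\qquad \bar\rho=(x-\bar\tau y)^2=v_1+\bar\tau v_2 .
\]
Both vectors are isotropic and lie in $\cP$, and $\rho\cdot\bar\rho=20$. Define $\sigma:\Lambda\to\Lambda$ by
\[
\sigma v_1=-v_1+2v_2,\qquad \sigma v_2=2v_1+v_2 .
\]
Then $\sigma\rho=\sqrt5\,\rho$ and $\sigma\bar\rho=-\sqrt5\,\bar\rho$. Checking on the basis $\rho,\bar\rho$, we obtain
\begin{equation}\label{sigma}
(\sigma v)\cdot\rho=-\sqrt5\,(v\cdot\rho)\quad(v\in\Lambda_\R),\qquad \Lambda\cap\rho^\perp=\Lambda\cap\R\rho=\{0\}.
\end{equation}

\begin{lemma}\label{Fibonacci}
There is a root $\gamma\in M$ with the following properties.
\begin{enumerate}
\item $\gamma\cdot h>0$, $\gamma\cdot\rho>0$ and $\gamma\cdot\bar\rho<0$.
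\item For every $n\ge1$, there is a root $\alpha\in-\gamma+nM$ with $\alpha\cdot h>0$ and $\alpha\cdot\rho<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_k=(\tau^k-\bar\tau^k)/\sqrt5$, for $k\in\Z$, be the Fibonacci numbers. Put
\[
\alpha_k=(F_kx-F_{k+1}y)(F_{k+1}x-F_{k+2}y).
\]
The discriminant of $\alpha_k$ is $(F_{k+1}^2-F_kF_{k+2})^2=1$, so $\alpha_k$ is a root. Expanding the product gives
\[
5\alpha_k=\tau^{2k+1}\rho-\tau^{-2k-1}\bar\rho-(-1)^k(x^2-xy-y^2),
\]
and the last form is orthogonal to $\rho$ and $\bar\rho$. Hence $\alpha_k\cdot\rho<0<\alpha_k\cdot\bar\rho$ for all $k$. Also, $\alpha_k\cdot h$ is positive for $k\gg0$ and negative for $k\ll0$.

Fix $k_0\ll0$ and put $\gamma=-\alpha_{k_0}$. This gives (1). The sequence $(F_k)_{k\in\Z}$ is periodic modulo $n$, so $\alpha_k\in\alpha_{k_0}+nM$ for arbitrarily large $k$. This gives (2).
\end{proof}

\begin{lemma}\label{Functional}
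There is a homomorphism $\ell:I\to\Z$ with $\ell(h)=0$ such that the only roots in $\ker\ell$ are $\pm\gamma$.
\end{lemma}

\begin{proof}
The space $N_\R\cap\gamma^\perp$ has signature $(1,8)$, so it meets the interior of $\cP$. By local finiteness of the root hyperplanes, it contains an integral vector $w$ orthogonal to no root other than $\pm\gamma$. Put $\ell(v)=3\,w\cdot v+(w\cdot h)(K\cdot v)$.
\end{proof}

\section{Positivity of line bundles in a family of rational surfaces}\label{Surfaces}

\subsection{Ten points on a cubic}
This subsection is valid over any algebraically closed field. Let $E\subset\PP^2$ be a smooth cubic with a flex as origin, and let $Y$ be the blow-up of $\PP^2$ at distinct points $p_1,\dots,p_{10}\in E$. We identify $\Pic Y$ with $I$, so that $K_Y=K$. The strict transform $D$ of $E$ satisfies $D\sim-K$ and $D^2=-1$. Restriction to $D$ gives the \emph{period map}
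\[
\varphi:N\to\Pic^0(D)=E,\qquad \varphi\Big(dh+\sum n_ie_i\Big)=\sum n_ip_i .
\]
A \emph{$(-2)$-curve} is an irreducible curve $C$ whose class is a root. Such a curve is disjoint from $D$ and is not one of the $e_i$. Hence
\begin{equation}\label{minus2}
\varphi(C)=0,\qquad C\cdot h>0 .
\end{equation}

\begin{lemma}\label{SurfaceLemma}
\begin{enumerate}
\item A class $v\in N_\R\cap\cP$ is nef if and only if $v\cdot C\ge0$ for all $(-2)$-curves $C$.
\item If $v\in N$ and $v\cdot h>0$, then $h^0(Y,v)\ge1+v^2/2$. If moreover $\varphi(v)=0$, then $h^0(Y,v)\ge2+v^2/2$.
\item If $v\in N$ and $m\ge0$, then the inclusion $H^0(Y,v)\subset H^0(Y,v+mD)$ is an equality.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be an irreducible curve with $v\cdot C<0$. Then $C\ne D$ and $C\notin\cP$, so $D\cdot C\ge0$ and $C^2<0$. By adjunction, $(C^2,D\cdot C)$ is $(-2,0)$ or $(-1,1)$. In the second case $(C+D)^2=0$, so $C+D\in\cP$ and $v\cdot C=v\cdot(C+D)\ge0$, a contradiction. Hence $C$ is a $(-2)$-curve.

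(2) Since $h$ is nef, Serre duality gives $H^2(Y,v)=H^2(Y,K+v)=0$. By Riemann--Roch,
\[
h^0(Y,v)=1+v^2/2+h^1(Y,v).
\]
If $\varphi(v)=0$, there is an exact sequence
\begin{equation}\label{restriction}
0\to\OO_Y(K+v)\to\OO_Y(v)\to\OO_D\to0 .
\end{equation}
So $H^1(Y,v)$ surjects onto $H^1(D,\OO_D)\neq0$.

(3) For $j\ge1$ we have $(v+jD)\cdot D=-j<0$, so every section of $v+jD$ vanishes on $D$.
\end{proof}

\subsection{The family}\label{Family}
Fix $\ell$ as in Lemma \ref{Functional}, and a homomorphism $\eta:I\to E(\C)$ which vanishes on $M+\Z h$. We will take $\eta=0$ for Theorem \ref{MainJump}, and a general $\eta$ for Theorem \ref{MainModels}. For $t\in E$, put
\[
p_i(t)=\eta(e_i)+\ell(e_i)\,t .
\]
For $i\ne j$, the root $e_i-e_j$ is orthogonal to $h$. It is therefore different from $\pm\gamma$, and $\ell(e_i)\ne\ell(e_j)$. So the points $p_i(t)$ are distinct for $t$ in a dense Zariski open subset $T\subset E$.

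Blowing up these ten sections of $\PP^2\times T$, we obtain a smooth projective family $\mathcal Y\to T$ with fibers $Y_t$. It carries a relative anticanonical divisor $\mathcal D\cong E\times T$. Each $v\in I$ defines a line bundle on $\mathcal Y$, and the period map of $Y_t$ is
\begin{equation}\label{period}
\varphi_t(v)=\eta(v)+\ell(v)\,t .
\end{equation}

We call $t\in T$ \emph{non-resonant} if $\varphi_t(\alpha)\ne0$ for all roots $\alpha\ne\pm\gamma$. Since $\ell(\alpha)\ne0$ for these roots, all but countably many points are non-resonant. If $\eta=0$, every non-torsion point is non-resonant.

\begin{proposition}\label{Dichotomy}
Let $t\in T$.
\begin{enumerate}
\item The root $\gamma$ is effective on $Y_t$.
\item If $t$ is non-resonant, then $\rho$ is nef on $Y_t$.
\item If $t$ is a torsion point, then there is an effective root $\alpha\in M$ on $Y_t$ with $\alpha\cdot\rho<0$.
\end{enumerate}
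\end{proposition}

\begin{proof}
(1) We have $\varphi_t(\gamma)=0$ and $\gamma\cdot h>0$, so Lemma \ref{SurfaceLemma}(2) applies.

(2) By \eqref{minus2}, any $(-2)$-curve on $Y_t$ has class $\gamma$. Since $\gamma\cdot\rho>0$, Lemma \ref{SurfaceLemma}(1) applies.

(3) Suppose that $nt=0$, and take $\alpha\in-\gamma+nM$ as in Lemma \ref{Fibonacci}(2). Then $\eta(\alpha)=0$ and $n$ divides $\ell(\alpha)$, so $\varphi_t(\alpha)=0$. By Lemma \ref{SurfaceLemma}(2), $\alpha$ is effective.
\end{proof}

\section{Bigness of anticanonical divisors under deformations}\label{Bigness}

\subsection{The sixfolds}\label{Sixfolds}
Let $\mathcal S=\mathcal Y\times_T\mathcal Y$, with fibers $S_t$ and projections $q_1,q_2$ to $\mathcal Y$. For $v\in\Lambda$, put
\[
L(v)=q_1^*v+q_2^*(\sigma v).
\]
Define
\[
\mathcal E=\OO_{\mathcal S}\oplus L(v_1)\oplus L(v_2),\qquad \pi:X=\PP(\mathcal E)\to\mathcal S .
\]
Then $f:X\to T$ is a smooth projective family of rational sixfolds. Let $B$ be the sum of the three coordinate divisors of $\PP(\mathcal E)$ and of $\pi^*(q_1^*\mathcal D+q_2^*\mathcal D)$. The coordinate divisors add up to $-K_{X/\mathcal S}$. Hence $(X,B)$ is log smooth over $T$ and $K_{X/T}+B\sim0$.

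Consider the triangle
\[
\Pi=\{iv_1+jv_2: i\ge-1,\ j\ge-1,\ i+j\le1\}\subset\Lambda_\R ,
\]
which contains $0$ in its interior.

\begin{lemma}\label{Sections}
For every $t\in T$ there are isomorphisms, compatible with multiplication,
\begin{equation}\label{sum}
H^0(X_t,-mK_{X_t})\cong\bigoplus_{v\in m\Pi\cap\Lambda}H^0(Y_t,v)\otimes H^0(Y_t,\sigma v).
\end{equation}
\end{lemma}

\begin{proof}
Since $-K_{X/\mathcal S}=\OO(3)-\pi^*\det\mathcal E$, we have
\[
\pi_*\OO_X(-mK_{X/\mathcal S})=\operatorname{Sym}^{3m}\mathcal E\otimes(\det\mathcal E)^{-m}=\bigoplus_{v\in m\Pi\cap\Lambda}L(v),
\]
and similarly on each fiber. By the K\"unneth formula, the left side of \eqref{sum} is the direct sum of the spaces $H^0(Y_t,v+mD)\otimes H^0(Y_t,\sigma v+mD)$. Now apply Lemma \ref{SurfaceLemma}(3).
\end{proof}

\subsection{Jumping of the volume}
Theorem \ref{MainJump} is the case $\eta=0$ of the following result.

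\begin{theorem}\label{Jump}
The family $f:X\to T$ has the following properties.
\begin{enumerate}
\item If $t$ is a torsion point, then $-K_{X_t}$ is big.
\item If $t$ is non-resonant, then $h^0(X_t,-mK_{X_t})=1$ for all $m\ge0$.
\item For each $\varepsilon>0$, the set $\{t\in T:\vol(-K_{X_t})>\varepsilon\}$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\alpha$ as in Proposition \ref{Dichotomy}(3). Choose $s>0$ such that $u_0=s\rho$ lies in the interior of $\Pi$. Both $u_0$ and $\sigma u_0=\sqrt5\,u_0$ are isotropic vectors of $\cP$ and are negative on $\alpha$. If $u$ is either of them, then
\[
(u-c\alpha)^2=-2c\,(u\cdot\alpha)-2c^2>0\qquad\text{for }0<c\ll1 .
\]
So we can find a rational number $c>0$, a number $\delta>0$ and a closed ball $\Omega\subset\Pi$ around $u_0$ with the following property: for every $u\in\Omega$, the classes $u-c\alpha$ and $\sigma u-c\alpha$ have positive degree on $h$ and square at least $2\delta$.

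Let $m>0$ satisfy $mc\in\Z$, and let $v\in m\Omega\cap\Lambda$. Since $\alpha$ is effective, Lemma \ref{SurfaceLemma}(2) gives
\[
h^0(Y_t,v)\ge h^0(Y_t,v-mc\alpha)\ge\delta m^2 ,
\]
and the same bound holds for $\sigma v$. The number of such $v$ is asymptotic to a positive multiple of $m^2$. By \eqref{sum}, $h^0(X_t,-mK_{X_t})$ is at least a positive multiple of $m^6$ for all large $m$ with $mc\in\Z$.

(2) If the summand of \eqref{sum} indexed by $v$ is non-zero, then $v$ and $\sigma v$ are effective. Since $\rho$ is nef, $v\cdot\rho\ge0$ and $(\sigma v)\cdot\rho\ge0$. By \eqref{sigma}, $v\cdot\rho=0$, and hence $v=0$.

(3) Fix a class $A\in I$ which is very ample on every $Y_t$, for example $A=11h-\sum e_i$. The constants $c_i$ below are independent of $t$, $m$ and $\varepsilon$.

The class $\rho+\varepsilon A$ is ample on a non-resonant fiber, so it is a positive combination of finitely many integral classes which are ample on that fiber. By openness of ampleness, it is ample on $Y_t$ for all but finitely many $t$. Fix such a $t$. If the summand of \eqref{sum} indexed by $v$ is non-zero, then
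\[
v\cdot\rho\ge-\varepsilon\,(v\cdot A),\qquad -\sqrt5\,(v\cdot\rho)\ge-\varepsilon\,(\sigma v\cdot A).
\]
Thus $|v\cdot\rho|\le c_1\varepsilon m$. There are at most $c_2\varepsilon m^2+O(m)$ such points $v$ in $m\Pi\cap\Lambda$.

An effective divisor of class $w$ has multiplicity at most $w\cdot A$ at any point, so $h^0(Y_t,w)\le\binom{w\cdot A+2}{2}$. Hence each summand has dimension at most $c_3m^4$. It follows that $\vol(-K_{X_t})\le 6!\,c_2c_3\,\varepsilon$. Since $\varepsilon$ is arbitrary, this proves (3).
\end{proof}

\begin{corollary}\label{ModP}
There is a smooth projective rational sixfold $V$ over $\Q$ with a simple normal crossing anticanonical divisor, such that $h^0(V,-mK_V)=1$ for all $m\ge0$, while the reduction of $V$ modulo every sufficiently large prime has big anticanonical class.
\end{corollary}

\begin{proof}
Take $\eta=0$, an elliptic curve $E/\Q$ of positive rank, and a non-torsion point $t\in T(\Q)$. Then $V=X_t$ is defined over $\Q$, and Theorem \ref{Jump}(2) applies to it.

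For large $p$, the curve $E$ has good reduction and the points $p_i(t)$ remain distinct. The reduction of $t$ lies in the finite group $E(\mathbb F_p)$, so it is a torsion point. The proofs of Proposition \ref{Dichotomy}(3), Lemma \ref{Sections} and Theorem \ref{Jump}(1) do not use the characteristic, so they apply to the reduction of $V$.
\end{proof}

\section{Anticanonical models of the special fibers}\label{SectionModels}

In this section, $\eta$ is the composition of the quotient map
\[
I\to\big(I/(M+\Z h)\big)/\text{torsion}\cong\Z^7
\]
with an injective homomorphism $\Z^7\to E(\C)$. We fix a torsion point $t\in T$ and write $Y=Y_t$ and $S=S_t$.

Since $M$ is primitive in $N$ and $h\cdot K\ne0$, we have $N\cap(M_\Q+\Q h)=M$. So by \eqref{period}, for $v\in N$,
\begin{equation}\label{torsionperiod}
\varphi_t(v)\text{ is torsion}\iff v\in M .
\end{equation}
In particular, every $(-2)$-curve on $Y$ has its class in $M$.

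\subsection{Semi-ampleness and Zariski decompositions}

\begin{lemma}\label{Semiample}
Every class $v\in M$ which is nef on $Y$ is semi-ample.
\end{lemma}

\begin{proof}
We may assume that $v\ne0$. By \eqref{torsionperiod}, after passing to a multiple we may assume that $\varphi_t(v)=0$.

Suppose that $v^2>0$. Then $H^1(Y,K+v)=0$ by Kawamata--Viehweg vanishing, so \eqref{restriction} gives a divisor $G\in|v|$ disjoint from $D$. For small rational $\varepsilon>0$, the pair $(Y,D+\varepsilon G)$ is log canonical and $K+D+\varepsilon G\sim_\Q\varepsilon v$ is nef. It is semi-ample by abundance for log canonical surfaces \cite{Fu84}.

Suppose that $v^2=0$. By Lemma \ref{SurfaceLemma}(2), $h^0(Y,v)\ge2$. The moving part $G$ of $|v|$ is non-zero and nef, and $0\le G\cdot v\le v^2=0$. Hence $G$ is isotropic and proportional to $v$ in $\Pic Y$. A moving linear system of self-intersection zero is base point free, so $v$ is semi-ample.
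\end{proof}

For a $(-2)$-curve $C$, let $f_1,f_2\in M$ generate $\cP\cap M_\R\cap C^\perp$ as in Lemma \ref{RootsM}, and put
\[
\Sigma_C=\R_{\ge0}f_1+\R_{\ge0}f_2+\R_{\ge0}C .
\]
This is a rational simplicial cone of full dimension in $M_\R$.

\begin{lemma}\label{Caps}
Let $C$ be a $(-2)$-curve on $Y$.
\begin{enumerate}
\item The classes $f_1,f_2$ are nef. If $P\in\Z_{\ge0}f_1+\Z_{\ge0}f_2$ and $c\in\Z_{\ge0}$, then $H^0(Y,P)=H^0(Y,P+cC)$.
\item If $v\in\cP\cap M_\R$ and $v\cdot C<0$, then $v$ lies in the interior of $\Sigma_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C'\ne C$ be a $(-2)$-curve. Then $C\cdot C'\ge0$, so $C\cdot C'\ge2$ by Lemma \ref{RootsM}. Hence $C+C'\in\cP$, and $f_i\cdot C'=f_i\cdot(C+C')\ge0$. By Lemma \ref{SurfaceLemma}(1), $f_i$ is nef. The statement on sections holds because $(P+jC)\cdot C<0$ for $j\ge1$.

(2) Put $c=-(v\cdot C)/2>0$ and $P=v-cC$. Then $P\cdot C=0$ and $P\cdot v=P^2=v^2+2c^2>0$. So $P$ lies in the interior of $\cP$, and is a strictly positive combination of $f_1$ and $f_2$.
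\end{proof}

\begin{proposition}\label{Chambers}
The cone $\Psi\subset\Lambda_\R$ of classes which are pseudo-effective on $Y$ is a finite union of rational polyhedral cones, each of which is contained in the nef cone or in some $\Sigma_C$.
\end{proposition}

\begin{proof}
The cone $\Psi$ is closed and convex, contains no line, and contains $\rho$ and $\bar\rho$. By Proposition \ref{Dichotomy}(3), $\rho$ is not nef. By Proposition \ref{Dichotomy}(1) and Lemma \ref{Fibonacci}(1), neither is $\bar\rho$. So Lemmas \ref{SurfaceLemma}(1) and \ref{Caps}(2) give $(-2)$-curves $C$ and $C'$ such that $\rho$ and $\bar\rho$ lie in the interiors of $\Sigma_C$ and $\Sigma_{C'}$, respectively.

The rational cone $\Sigma_C\cap\Lambda_\R\subset\Psi$ contains $\rho$ in its interior. Let $b\in\Lambda$ generate its extremal ray on the side of $\rho$ opposite to $\bar\rho$. Write $b=s\rho-s'\bar\rho$ with $s'>0$. Since $b\cdot h\ge0$, we have $s>0$, and so $b^2<0$.

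Now $b$ lies on the boundary of $\Sigma_C$. It is not on the face spanned by $f_1$ and $f_2$, since that face is contained in $\cP$. So it lies on the face spanned by $C$ and some $f_i$, and $b\cdot f_i=0$. As $f_i$ is nef and $\rho\cdot f_i>0$, the vector $b$ generates an extremal ray of $\Psi$. In the same way, the other extremal ray of $\Psi$ is generated by some $b'\in\Sigma_{C'}\cap\Lambda$.

Choose rational vectors $u\in\Sigma_C$ and $u'\in\Sigma_{C'}$ in the open cone spanned by $\rho$ and $\bar\rho$, close to $\rho$ and $\bar\rho$ respectively. Then $\Psi$ is the union of the three cones spanned by $\{b,u\}$, $\{u,u'\}$ and $\{u',b'\}$. The first lies in $\Sigma_C$, and the last lies in $\Sigma_{C'}$.

The segment $[u,u']$ lies in the interior of $\cP$, so it meets only finitely many root hyperplanes. These cut it into finitely many rational segments, on whose interiors every root has constant sign. By Lemmas \ref{SurfaceLemma}(1) and \ref{Caps}(2), each of these segments lies in the nef cone or in $\Sigma_{C''}$ for some $(-2)$-curve $C''$.
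\end{proof}

\subsection{Finite generation}
Together with Theorem \ref{Jump}(2), the next result proves Theorem \ref{MainModels}.

\begin{theorem}\label{Models}
For the above choice of $\eta$ and every torsion point $t\in T$, the class $-K_{X_t}$ is big, the ring $R(X_t,-K_{X_t})$ is finitely generated, and $Z_t=\Proj R(X_t,-K_{X_t})$ is a log canonical Fano variety.
\end{theorem}

\begin{proof}
Bigness is Theorem \ref{Jump}(1). Consider the integral $\Lambda$-graded algebra
\[
\mathcal A=\bigoplus_{v\in\Lambda}\mathcal A_v,\qquad \mathcal A_v=H^0(S,L(v))=H^0(Y,v)\otimes H^0(Y,\sigma v).
\]
We first show that $\mathcal A$ is finitely generated. Its non-zero graded pieces lie in the cone $Q=\Psi\cap\sigma^{-1}\Psi$, which contains $\rho$ in its interior. By Proposition \ref{Chambers}, $Q$ is a finite union of two-dimensional rational cones $Q'$, such that each of $Q'$ and $\sigma Q'$ lies in the nef cone or in some $\Sigma_C$. It suffices to treat the subalgebra supported on one such $Q'$.

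Let $w_1,w_2\in\Lambda$ be sufficiently divisible generators of $Q'$. We can write
\[
w_k=P_k+c_kC,\qquad \sigma w_k=P'_k+c'_kC'\qquad(k=1,2),
\]
where $P_k,P'_k\in M$ are nef and $c_k,c'_k\in\Z_{\ge0}$. Here we use the decomposition in $\Sigma_C$ or $\Sigma_{C'}$, and we omit the term $c_kC$ or $c'_kC'$ if the corresponding cone is nef. Put $H_k=q_1^*P_k+q_2^*P'_k$. By Lemma \ref{Caps}(1), multiplication by powers of the equations of $C$ and $C'$ gives an isomorphism of algebras
\[
\bigoplus_{i,j\ge0}H^0(S,iH_1+jH_2)\cong\bigoplus_{i,j\ge0}\mathcal A_{iw_1+jw_2}.
\]
The $H_k$ are semi-ample by Lemma \ref{Semiample}, so this algebra is finitely generated by Lemma \ref{Rings}(2). By Lemma \ref{Rings}(1), so is $\bigoplus_{v\in Q'\cap\Lambda}\mathcal A_v$. Hence $\mathcal A$ is finitely generated.

By Lemma \ref{Sections},
\[
R(X_t,-K_{X_t})\cong\bigoplus_{m\ge0}\ \bigoplus_{v\in m\Pi\cap Q\cap\Lambda}\mathcal A_v\,z^m\subset\mathcal A[z].
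\]
The pairs $(v,m)$ occurring here are the lattice points of a rational polyhedral cone, so they form a finitely generated monoid. By Lemma \ref{Rings}(1), the anticanonical ring is finitely generated.

By Lemma \ref{Rings}(3), the map $\psi:X_t\dashrightarrow Z_t$ is a birational contraction and $-K_{Z_t}$ is an ample $\Q$-Cartier divisor. Let $\omega$ be a rational top form on $X_t$ with divisor $-B_t$. Its divisor on $Z_t$ is $-\psi_*B_t$. On any common resolution, the divisor of $\omega$ computes the discrepancies of both $(X_t,B_t)$ and $(Z_t,\psi_*B_t)$. Hence $(Z_t,\psi_*B_t)$ is log canonical. Since $\psi_*B_t\ge0$, so is $Z_t$.
\end{proof}

\begin{remark}\label{NotKlt}
The varieties $Z_t$ are not klt. Otherwise $X_t$ would be of Fano type by \cite{CG13}, and so would its image $Y_t$ by \cite[Lemma 2.8]{PS09}. But $-K_{Y_t}$ is not big, by Lemma \ref{SurfaceLemma}(3). Theorem \ref{MainModels} therefore shows that an affirmative answer to Question \ref{FanoQuestion} must use the klt condition already to prove that the generic anticanonical class is big.
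\end{remark}

\section{Generic invariance of volumes for klt Calabi--Yau families}\label{SectionKlt}

We end by showing that boundary components of coefficient one are needed in our examples.

\begin{proposition}\label{KltCase}
Let $f:X\to T$ be a smooth projective family of $n$-folds over a smooth connected algebraic curve. Let $B$ be a $\Q$-divisor with coefficients in $[0,1)$ such that $(X,B)$ is log smooth over $T$ and $K_{X_t}+B_t\sim_\Q0$ for all $t$. Then for every line bundle $L$ on $X$, the function $t\mapsto\vol(L_t)$ is constant on a dense Zariski open subset of $T$.
\end{proposition}

\begin{proof}
We may assume that $L_t$ is big for infinitely many $t$. For such a $t$, choose $0\le G\sim_\Q L_t$ and a small rational $\varepsilon>0$. By \cite{BCHM10}, the klt pair $(X_t,B_t+\varepsilon G)$ has a minimal model $X'$. The push-forward $(X',B')$ of $(X_t,B_t)$ is a klt Calabi--Yau pair. The push-forward $L'$ of $L_t$ is a nef and big integral divisor with the same section ring as $L_t$.

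By \cite[Corollary 1.4]{Bi23}, there is an integer $m$, depending only on $n$ and the coefficients of $B$, such that $|mL'|$ defines a birational map. So $|mL_t|$ defines a birational map for infinitely many $t$. The formation of $f_*\OO_X(mL)$ commutes with base change at all but finitely many points. Hence, after shrinking $T$, there is a divisor $H\in|mL|$ containing no fiber.

Choose a rational $\varepsilon>0$ such that $(X,B+\varepsilon H)$ is klt, and a log resolution $\mu:W\to X$. Write
\[
K_W+\Gamma=\mu^*(K_X+B+\varepsilon H)+F,
\]
where $\Gamma$ and $F$ are effective with no common component, and $F$ is $\mu$-exceptional. After shrinking $T$ again, $(W,\Gamma)$ is log smooth over $T$, each $\mu_t$ is birational, and each $F_t$ is $\mu_t$-exceptional. Then
\[
(\varepsilon m)^n\vol(L_t)=\vol(K_{W_t}+\Gamma_t).
\]
The coefficients of $\Gamma$ lie in $[0,1)$, so the right side is independent of $t$ by \cite[Theorem 1.8]{HMX13}.
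\end{proof}

\end{document}
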